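\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ph}{\varphi}
\newcommand{\Ph}{\varPhi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\E}{E}

\begin{document}
\title[An Isoperimetric Criterion for Default Priors]{An Isoperimetric Criterion for the Strong Admissibility of Default Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An improper prior is strongly admissible for a class of functions if their posterior means are all admissible under quadratic loss. Eaton, and later Shea and Jones, proved that recurrence of a certain Markov chain is sufficient. We replace recurrence by a strictly weaker isoperimetric condition, which is necessary and sufficient for strong admissibility to hold under all bounded perturbations of the prior and the model. Recurrence of Eaton's chain turns out to be equivalent to strong admissibility in every more informative experiment. For a location model in one or two dimensions, finite variance suffices for the flat prior to be strongly admissible for all bounded and all Lipschitz functions. We find the exact thresholds for power priors under normal and $t$ errors. We also prove that the flat prior for a normal mean in three or more dimensions is not strongly admissible for bounded real functions, answering a question of Eaton, Hobert, Jones and Lai.
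\end{abstract}

\maketitle

\section{Introduction}

A default prior is meant to serve in many problems, so it is natural to judge it by a whole class of the estimators it produces. Eaton \cite{E92} proposed to ask that all of them be admissible, a property called \textit{strong admissibility}, and showed that it follows from the recurrence of a Markov chain. This paper concerns the gap between that sufficient condition and what is really needed. We first describe the setting and the results informally.

Let $\X$ and $\Theta$ be Polish spaces, $P(dx|\theta)$ a Markov kernel and $\nu$ a $\sigma$-finite prior. All sets and functions below are measurable. We assume that the marginal $M(dx)=\int P(dx|\theta)\nu(d\theta)$ is $\sigma$-finite, so that there is a formal posterior $Q$ with
\[
P(dx|\theta)\,\nu(d\theta)=Q(d\theta|x)\,M(dx).
\]
For $\ph:\Theta\to\R^k$ the formal Bayes estimator is $\hat\ph(x)=\int\ph(\theta)Q(d\theta|x)$, and the risk of an estimator $\delta$ is $\E_\theta\norm{\delta(X)-\ph(\theta)}^2$. Call $\delta$ \textit{$\nu$-admissible} if every estimator whose risk is $\nu$-a.e.\ at most that of $\delta$ has $\nu$-a.e.\ the same risk. This implies almost-$\nu$ admissibility as used in \cite{E92,SJ}, where a competitor must be no worse at every $\theta$. The almost everywhere notion is the appropriate one for a converse, since $Q$ is determined only up to null sets.

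Eaton's chain has the kernel $R(d\theta|\eta)=\int Q(d\theta|x)P(dx|\eta)$. Its recurrence gives admissibility for all bounded $\ph$, a result developed in \cite{E04,EHJ,EHJL,HR}. A second chain handles a single unbounded function \cite{E01}. The most general theorem of this kind known to us is due to Shea and Jones \cite{SJ}. For a symmetric $f:\Theta^2\to[0,\infty)$ put
\[
\T(\eta)=\int f(\theta,\eta)R(d\theta|\eta),\qquad
T(d\theta|\eta)=\frac{f(\theta,\eta)}{\T(\eta)}R(d\theta|\eta),
\]
and let $\Ph_f$ consist of the functions $\ph$, with values in any $\R^k$, for which $\norm{\ph(\theta)-\ph(\eta)}^2\le c_\ph f(\theta,\eta)$ with some finite $c_\ph$. Under side conditions, they prove that recurrence of $T$ gives strong admissibility for $\Ph_f$, also after the prior is multiplied by a function bounded away from zero and infinity. Converse statements are available in particular problems, above all for a normal mean \cite{B71}; see also \cite{TM} on predictive densities. We know of none for strong admissibility in a general model.

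Our main result is such a characterization. We weight the step through the sample space by a function $a(x)$, use $\sqrt f$ in place of $f$, and ask that each resulting chain have sets of relatively small boundary. We call this \textit{$f$-amenability}. It follows from recurrence of $T$. It implies strong admissibility for $\Ph_f$ under bounded perturbations of the model as well as of the prior. For a class of $f$ containing all the explicit choices in \cite{E92,E01} and in the preprint of \cite{SJ}, it is equivalent to that conclusion.

\begin{example}\label{ex:t}
Let $X=\theta+Z$ in $\R^2$, with the flat prior, where $Z$ has a $t$ distribution with $\alpha$ degrees of freedom. Eaton's chain is transient for $\alpha<2$, yet the prior is strongly admissible for bounded functions whenever $\alpha>1$. Thus the direct converse of Eaton's theorem is false. For $f=1+\norm{\theta-\eta}^2$ the chain $T$ is transient when $2<\alpha<4$, yet the prior is strongly admissible for $\Ph_f$ for every $\alpha>2$, that is, whenever $X$ has finite risk.
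\end{example}

\begin{example}
Let $X\sim N_p(\theta,I_p)$, $p\ge3$, and $\nu(d\theta)=(1+\norm\theta^2)^{-b}d\theta$ with $0\le b\le p/2$. For $f=1+\norm{\theta-\eta}^2$, the case $b=p/2$ is Theorem 4.1 of \cite{SJ}. Our criterion holds exactly when $b\ge p/2-1$. For $b=0$, Eaton, Hobert, Jones and Lai \cite[Example 1.1]{EHJL} suspected that some bounded real function has an inadmissible posterior mean, and left the question open. We construct such a function.
\end{example}

Section~\ref{sec:rec} recalls local recurrence. Section~\ref{sec:main} contains the general results and Section~\ref{sec:loc} applies them to location models. The proofs are in the appendices.

\section{Recurrence of symmetric chains}\label{sec:rec}

Let $\xi$ be a $\sigma$-finite measure on $\Theta$ and $K$ a Markov kernel such that $K(d\theta|\eta)\xi(d\eta)$ is symmetric. A set $A$ is \textit{$\xi$-proper} if $0<\xi(A)<\infty$.

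\begin{definition}
A $\xi$-proper set $A$ is \textit{locally $\xi$-recurrent} if, from $\xi$-almost every starting point in $A$, the chain returns to $A$ with probability one. The chain is locally $\xi$-recurrent if all $\xi$-proper sets are.
\end{definition}

Throughout, $\nabla h(\theta,\eta)=h(\eta)-h(\theta)$. The Dirichlet form of the chain is $\Delta(h;K,\xi)=\frac12\iint(\nabla h)^2K(d\theta|\eta)\xi(d\eta)$.

\begin{theorem}[Eaton \cite{E92,E01}]\label{thm:dir}
A $\xi$-proper set $A$ is locally $\xi$-recurrent if and only if $\inf\{\Delta(h;K,\xi):h\in L^2(\xi),\ h\ge I_A\}=0$.
\end{theorem}

Since $R(d\theta|\eta)\nu(d\eta)=\int Q(d\theta|x)Q(d\eta|x)M(dx)$, this applies to $(R,\nu)$. It also applies to $(T,\mu)$, where
\[
\mu(d\eta)=\T(\eta)\,\nu(d\eta).
\]

\section{Strong admissibility via isoperimetry}\label{sec:main}

We begin with the result to be improved, Theorems 3.3 and 3.4 of \cite{SJ}.

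\begin{theorem}[Shea and Jones]\label{thm:SJ}
Suppose $0<\T<\infty$ and $\T$ is $\nu$-a.e.\ bounded away from zero. Let $\ph\in\Ph_f$, and suppose $\T$ and the risk of $\hat\ph$ are $\nu$-integrable over each of a sequence of $\nu$-proper sets increasing to $\Theta$. If $T$ is locally $\nu$-recurrent, then the formal Bayes estimator of $\ph$ is almost admissible under every prior $u(\theta)\nu(d\theta)$ with $u$ bounded away from zero and infinity.
\end{theorem}

Of the side conditions we keep only the following, which makes $\mu$ $\sigma$-finite.

\begin{assumption}\label{ass}
$\T(\eta)<\infty$ for $\nu$-almost every $\eta$.
\end{assumption}

\subsection{A necessary and sufficient condition}

Let $(\Y,\gamma)$ be a Polish probability space and let $1/c\le u(x,y,\theta)\le c$ for some constant $c$. The measure
\[
u(x,y,\theta)\,\gamma(dy)\,P(dx|\theta)\,\nu(d\theta)
\]
factors into a prior equivalent to $\nu$ and a model for the data $(X,Y)$. We call this pair a \textit{bounded perturbation} of $(P,\nu)$. With $\hat u(x,y)=\int u(x,y,\theta)Q(d\theta|x)$, its posterior is $(u/\hat u)\,Q$, and we write $\hat\ph_u$ for its posterior mean. Theorem~\ref{thm:SJ} concerns the case $u=u(\theta)$.

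At the other extreme, suppose that $\Y$ is finite, $\gamma$ is uniform, $\int u\,d\gamma\equiv1$ and $|u-1|\le\epsilon<1$. Then the prior and the law of $X$ are unchanged, and one merely observes in addition the roll $Y$ of a nearly fair die. We call this \textit{side information of strength $\epsilon$}.

\begin{definition}
The prior $\nu$ is \textit{stably admissible} for $\Ph$ if $\hat\ph_u$ is $\nu$-admissible for every $\ph\in\Ph$ in every bounded perturbation.
\end{definition}

Put $\rho=\sqrt f$. A \textit{weight} is a function $a:\X\to[0,\infty)$, not $M$-a.e.\ zero, such that $\E_\eta a^2(X)\le c\,\T(\eta)$ $\nu$-a.e.\ for some constant $c$. Define
\begin{gather*}
\sigma_a(d\theta,d\eta)=\int a(x)\,Q(d\theta|x)Q(d\eta|x)M(dx),\\
\omega_a=\rho\,\sigma_a,\qquad \lambda_a(d\eta)=\E_\eta a^2(X)\,\nu(d\eta).
\end{gather*}
Thus $\omega_a$ is the symmetric measure of the chain whose kernel is proportional to $\rho(\theta,\eta)\int a(x)Q(d\theta|x)P(dx|\eta)$. Its isoperimetric constant relative to $\lambda_a$ is
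\[
\iota(a)=\inf\left\{\frac{\omega_a(C\times C^c)}{\lambda_a(C)}:\ \mu(C)<\infty,\ \lambda_a(C)>0\right\}.
\]

\begin{definition}
The prior $\nu$ is \textit{$f$-amenable} if $\iota(a)=0$ for every weight $a$.
\end{definition}

The name comes from the analogy with F{\o}lner's condition for groups. Finally, call $f$ \textit{regular} if $\rho$ lies between two positive multiples of
\begin{equation}\label{eq:reg}
\norm{\psi(\theta)-\psi(\eta)}+w(\theta)+w(\eta)
\end{equation}
for some $\psi:\Theta\to\R^m$ and $w:\Theta\to[0,\infty)$. Examples, with $d\ge0$, are $\norm{\psi(\theta)-\psi(\eta)}^2+d$ and $\norm\theta^2+\norm\eta^2+d$. The main result is proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, consider the following statements.
\begin{enumerate}
\item[(i)] $\nu$ is $f$-amenable.
\item[(ii)] $\nu$ is stably admissible for $\Ph_f$.
\item[(iii)] For some $\epsilon\in(0,1)$, $\hat\ph_u$ is $\nu$-admissible for every $\ph\in\Ph_f$ and all side information of strength $\epsilon$.
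\end{enumerate}
Then (i) implies (ii), and (ii) implies (iii). If $f$ is regular, the three are equivalent. If $f$ is constant, it suffices to consider real-valued $\ph$ in (iii).
\end{theorem}

Since $\norm{\nabla\ph}^2$ is always regular, this gives an exact criterion for arbitrary $f$ as well: (ii) holds if and only if $\nu$ is $\norm{\nabla\ph}^2$-amenable for each $\ph\in\Ph_f$. The next result, proved in Appendix~\ref{app:prelim}, shows that Theorem~\ref{thm:main} contains Theorem~\ref{thm:SJ}.

\begin{proposition}\label{prop:rec}
If $0<\T<\infty$ and $T$ is locally $\nu$-recurrent, then $\nu$ is $f$-amenable.
\end{proposition}

The necessity in Theorem~\ref{thm:main} concerns the stable property. We do not claim that amenability is necessary for strong admissibility in the unperturbed model alone.

\subsection{What recurrence characterizes}

An \textit{extension} of $P$ is a model for data $(X,Y)$, with $Y$ in a Polish space, under which $X$ has law $P(\cdot|\theta)$. Here $Y$ may be arbitrarily informative. The marginal measure of an extension is $\sigma$-finite because $M$ is. Although the direct converse of Eaton's theorem fails, the following one holds; see Appendix~\ref{app:ext}.

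\begin{theorem}\label{thm:ext}
The chain $R$ is locally $\nu$-recurrent if and only if, in every extension of $P$, the formal Bayes estimator of every bounded real function is $\nu$-admissible.
\end{theorem}

So, for bounded functions, amenability means that strong admissibility survives weak side information, and recurrence means that it survives all side information.

\section{Admissible priors for location models}\label{sec:loc}

Let $X=\theta+Z$ in $\R^p$. Put $f_0=1$ and $f_1=1+\norm{\theta-\eta}^2$, and write $\Ph_s=\Ph_{f_s}$. Then $\Ph_0$ is the class of bounded functions, and $\Ph_1$ contains all bounded and all Lipschitz functions. The first two theorems are proved in Appendix~\ref{app:loc}.

\begin{theorem}\label{thm:flat}
Let $p\le2$, let $\nu$ be Lebesgue measure and let $Z$ have any distribution. If $\E\norm Z^{p/2}<\infty$, then $\nu$ is stably admissible for $\Ph_0$. If $\E\norm Z^2<\infty$, then $\nu$ is stably admissible for $\Ph_1$.
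\end{theorem}

For the single function $\theta$, admissibility is due to Stein \cite{S59} when $p=1$, and to James and Stein \cite{JS}, under an additional logarithmic moment, when $p=2$. Those papers also allow ancillary statistics, which we do not treat.

Theorem~\ref{thm:flat} is out of reach of recurrence. Let $Z$ be $t$ with $\alpha$ degrees of freedom. Then $R$ is a symmetric random walk whose step density is at least a multiple of $\norm v^{-p-\alpha}$ for $\norm v\ge1$. If $\alpha<p$, one minus its characteristic function is at least a multiple of $\norm\xi^\alpha$ near $0$, so the walk is transient by the Chung--Fuchs criterion \cite{CF}. If $f=\norm{\theta-\eta}^2$ and $2<\alpha<p+2$, the same argument applies to $T$ with $\alpha-2$ in place of $\alpha$. As the steps have a density, no bounded set of positive measure is then locally recurrent. Every other $f$ for which $\Ph_f$ contains the identity is at least a multiple of $\norm{\theta-\eta}^2$, so by Theorem~\ref{thm:dir} its chain is not locally recurrent either. This verifies Example~\ref{ex:t}.

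\begin{theorem}\label{thm:t}
Let $p\ge1$ and let $Z$ be multivariate $t$ with $\alpha\in(0,\infty]$ degrees of freedom, where $\alpha=\infty$ means $N_p(0,I_p)$. Let $\nu(d\theta)=(1+\norm\theta^2)^{-b}d\theta$ with $0\le b\le p/2$, and put $D=p-2b$.
\begin{enumerate}
\item[(a)] $\nu$ is stably admissible for $\Ph_0$ if and only if $D\le2\min(\alpha,1)$ and $(D,\alpha)\ne(2,1)$.
\item[(b)] If $\alpha>2$, then $\nu$ is stably admissible for $\Ph_1$ if and only if $D\le2$.
\end{enumerate}
\end{theorem}

For normal errors and bounded functions, strong admissibility for $D\le2$ is in \cite{EHJL}. For estimation of $\theta$ itself, under more general priors, see \cite{B71,MT}.

Our last result involves no perturbation and no exceptional null set. It is proved in Appendix~\ref{app:normal}.

\begin{theorem}\label{thm:normal}
Let $X\sim N_p(\theta,I_p)$ with $p\ge3$ and let $\nu$ be Lebesgue measure. There are a bounded continuous $\ph:\R^p\to\R$ and an estimator whose risk is strictly smaller than that of $\hat\ph$ at every $\theta$. Hence the flat prior is strongly admissible in Eaton's sense if and only if $p\le2$.
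\end{theorem}

\appendix

\section{Preliminaries}\label{app:prelim}

For a weight $a$, the measure $\lambda_a$ is at most a multiple of $\mu$, and by Cauchy--Schwarz
\begin{equation}\label{eq:deg}
\omega_a(C\times\Theta)\le\{\lambda_a(C)\mu(C)\}^{1/2}\quad\text{if }\mu(C)<\infty.
\end{equation}
For a symmetric $\sigma$-finite measure $\omega$ and $g\ge0$ we have the co-area formula
\begin{equation}\label{eq:coarea}
\iint|\nabla g|\,d\omega=2\int_0^\infty\omega(\{g>t\}\times\{g\le t\})\,dt.
\end{equation}
Put $\Gamma g(x)=\iint\rho\,|\nabla g|\,Q(d\theta|x)Q(d\eta|x)$. If $0\le g\in L^1(\mu)$, the sets $\{g>t\}$ have finite $\mu$-measure, so \eqref{eq:coarea} gives
\begin{equation}\label{eq:basic}
2\iota(a)\int a^2\hat g\,dM=2\iota(a)\int g\,d\lambda_a\le\int a\,\Gamma g\,dM.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
We follow the proof of Cheeger's inequality \cite{C}. Let $0\le h\in L^2(\mu)$ and take $g=h^2$ in \eqref{eq:basic}. Since $|\nabla g|=|\nabla h|(h(\theta)+h(\eta))$, Cauchy--Schwarz gives
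\[
2\iota(a)\int h^2d\lambda_a\le\{2\Delta(h;T,\mu)\}^{1/2}\Big\{4\int h^2d\lambda_a\Big\}^{1/2}.
\]
Hence $\iota(a)^2\lambda_a(A)\le2\Delta(h;T,\mu)$ whenever $h\ge I_A$. By Theorem~\ref{thm:dir}, $\iota(a)^2\lambda_a(A)=0$ for every $A$ that is proper for both $\nu$ and $\mu$. Countably many such sets cover $\Theta$, and $\lambda_a(\Theta)=\int a^2dM>0$. So $\iota(a)=0$.
\end{proof}

The following test is in the spirit of Blyth's method as used in \cite{BH}.

\begin{proposition}\label{prop:test}
Suppose $\iint\rho\,Q(d\theta|x)Q(d\eta|x)<\infty$ $M$-a.e. Let $g_n\in L^1(\mu)$ satisfy $0\le g_n\le1$ and $g_n\to1$ pointwise.
\begin{enumerate}
\item[(a)] If $\Gamma g_n$ is bounded in $L^2(M)$, then $\iota(a)=0$ for every weight $a\in L^2(M)$.
\item[(b)] If $g_n>0$ and $\sup_n\int(\Gamma g_n)^2/\hat g_n\,dM<\infty$, then $\nu$ is $f$-amenable.
\end{enumerate}
\end{proposition}

\begin{proof}
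By dominated convergence, $\hat g_n\to1$ and $\Gamma g_n\to0$ a.e. In (a) it follows that $\Gamma g_n\to0$ weakly in $L^2(M)$, and \eqref{eq:basic} gives $\iota(a)\int a^2dM=0$. In (b), suppose $\iota(a)>0$. By \eqref{eq:basic} and Cauchy--Schwarz, the finite numbers $\int a^2\hat g_n\,dM$ are bounded, so $a\in L^2(M)$ by Fatou's lemma. Since $\hat g_n\le1$, this contradicts (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

That (ii) implies (iii) is immediate. By Assumption~\ref{ass}, $\int f(\theta,\eta)Q(d\theta|x)$ is finite for almost every $(x,\eta)$. Hence each $\ph\in\Ph_f$ is square integrable under $Q(\cdot|x)$ for $M$-a.e.\ $x$.

\subsection{Sufficiency}

We integrate the risk inequality over a set and bound the boundary term, a device that goes back to Karlin \cite{K}. Assume (i). Let $\norm{\nabla\ph}\le\rho$ and $1/c\le u\le c$, and suppose the risk of $\hat\ph_u+\beta$ is a.e.\ at most that of $\hat\ph_u$. Let $\mathbb{E}_\eta$ denote integration against $\gamma(dy)P(dx|\eta)$, with $u$ evaluated at $\eta$. For a.e.\ $\eta$,
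\[
\mathbb{E}_\eta\,u\norm{\hat\ph_u+\beta-\ph(\eta)}^2\le\mathbb{E}_\eta\,u\norm{\hat\ph_u-\ph(\eta)}^2\le c^3\T(\eta),
\]
where the last step is Jensen's inequality. Thus $a(x)=\{\int\norm{\beta(x,y)}^2\gamma(dy)\}^{1/2}$ satisfies $\E_\eta a^2\le4c^4\T(\eta)$. Expanding the square gives
\[
c^{-1}\E_\eta a^2\le2\,\mathbb{E}_\eta\,u\,\beta\cdot(\ph(\eta)-\hat\ph_u).
\]
Integrate over a set $C$ with $\mu(C)<\infty$. The bounds above justify Fubini's theorem, so
\[
c^{-1}\lambda_a(C)\le2\iint\beta\cdot J\,\gamma(dy)M(dx),\qquad J=\int_Cu(\eta)(\ph(\eta)-\hat\ph_u)Q(d\eta|x),
\]
where $u(\eta)=u(x,y,\eta)$. Now
\[
J=\frac1{\hat u}\int_{\eta\in C}\int_{\theta\in\Theta}u(\theta)u(\eta)\,\nabla\ph\;Q(d\theta|x)Q(d\eta|x).
\]
The part with $\theta\in C$ vanishes by antisymmetry, so $\norm J\le c^3\iint_{C\times C^c}\rho\,dQ\,dQ$. Since $\int\norm\beta\,d\gamma\le a$, we obtain $\lambda_a(C)\le2c^4\omega_a(C\times C^c)$. If $a$ were not a.e.\ zero, it would be a weight with $\iota(a)>0$. Hence $\beta=0$ a.e., and the two risks agree $\nu$-a.e. This proves (ii).

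\subsection{A result on cuts}

A maximum cut of a finite graph contains half of the edges leaving any set of vertices, by the switching argument of Erd\H{o}s \cite{Er}. For measurable colourings of graphs of finite mass see \cite{CT}. We need a version for infinite mass, and obtain it by using two colourings.

\begin{proposition}\label{prop:cut}
Let $\omega$ be a symmetric measure on $\Theta^2$ whose marginal $m$ is $\sigma$-finite and absolutely continuous with respect to a measure $\lambda$. For each $\kappa>0$ there are $\chi_0,\chi_1:\Theta\to\{-1,1\}$ such that $G=\{\nabla\chi_0\ne0\}\cup\{\nabla\chi_1\ne0\}$ satisfies
\[
\omega(G\cap(C\times C^c))\ge\tfrac12\omega(C\times C^c)-\kappa\lambda(C)
\]
whenever $m(C)+\lambda(C)<\infty$.
\end{proposition}

\begin{proof}
Choose $K_1\subseteq K_2\subseteq\cdots$ with union $\Theta$ and $m(K_n)<\infty$. Passing to a subsequence, assume $\omega(K_n\times K_{n+1}^c)\le2^{-n}$. The \textit{level} of $\theta$ is the first $n$ with $\theta\in K_n$. For $n\ge1$ let $E_n$ be the set of pairs whose lower level is $n$ and whose higher level is at most $n+1$. Let $E_0$ be the set of remaining pairs. Each $E_n$ is symmetric and has finite measure; in particular $\omega(E_0)\le2$.

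For a colouring $\chi$ let $e_n(\chi)=\omega(E_n\cap\{\nabla\chi=0\})$. Fix $i\in\{0,1\}$ and put
\[
H(\chi)=\sum_{n\equiv i\ (\mathrm{mod}\ 2)}\big(e_n(\chi)-\inf e_n\big).
\]
The terms with $n\ge1$ depend on $\chi$ on disjoint sets, so $H(\chi^*)<\infty$ for some $\chi^*$. Modulo null sets, the colourings at finite distance from $\chi^*$ in the metric $\lambda(\chi\ne\chi')$ form a complete space. Each $e_n$ is continuous on it, because $\omega$ restricted to $E_n$ has a finite marginal that is absolutely continuous with respect to $\lambda$. So $H$ is nonnegative and lower semicontinuous. For such a function Ekeland's principle \cite{Ek} gives $\chi_i$ with $H(\chi_i)<\infty$ and
\[
H(\chi)\ge H(\chi_i)-\kappa\lambda(\chi\ne\chi_i)\quad\text{for all $\chi$ in the space.}
\]
Take for $\chi$ the colouring $\chi_i$ with its sign reversed on $C$. Let $B_i$ be the part of $C\times C^c$ lying in the $E_n$ with $n\equiv i$. Then
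\[
-\kappa\lambda(C)\le H(\chi)-H(\chi_i)=4\,\omega(B_i\cap\{\nabla\chi_i\ne0\})-2\,\omega(B_i).
\]
Adding the inequalities for $i=0,1$ gives the result.
\end{proof}

\subsection{Necessity}

Let $f$ be regular, let $a$ be a weight with $\kappa=\iota(a)/4>0$, and let $\epsilon\in(0,1)$. We show that (iii) fails. Multiplying $f$ by a factor bounded away from zero and infinity affects none of (i)--(iii), so we take $\rho$ equal to \eqref{eq:reg}.

\textit{Step 1: the function.} By \eqref{eq:deg}, Proposition~\ref{prop:cut} applies to $\omega=(w(\theta)+w(\eta))\sigma_a$ and $\lambda=\lambda_a$. Put $\ph=(\psi,w\chi_0,w\chi_1)$. If $f$ is constant, take $\psi=0$ and $w$ constant, and put $\ph=w(\chi_0+2\chi_1)$ instead. In both cases $\ph=(\ph_1,\dots,\ph_k)\in\Ph_f$ and
\[
\textstyle\sum_j|\nabla\ph_j|\ge\norm{\nabla\psi}+(w(\theta)+w(\eta))I_G.
\]
Hence, whenever $\mu(C)<\infty$,
\begin{equation}\label{eq:isophi}
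\sum_j\iint_{C\times C^c}|\nabla\ph_j|\,d\sigma_a\ge\tfrac12\omega_a(C\times C^c)-\kappa\lambda_a(C)\ge\kappa\lambda_a(C).
\end{equation}

\textit{Step 2: a flow.} This step is max-flow min-cut duality; compare the flow criterion for transience in \cite{L}. Let $g$ be a simple function vanishing off a set of finite $\mu$-measure. Applying \eqref{eq:coarea} to $|g|$ and using \eqref{eq:isophi} and \eqref{eq:deg},
\[
2\kappa\Big|\int g\,d\lambda_a\Big|\le\sum_j\iint|\nabla g\,\nabla\ph_j|\,d\sigma_a<\infty.
\]
So $(\nabla g\,\nabla\ph_j)_j\mapsto2\kappa\int g\,d\lambda_a$ is a well-defined functional of norm at most one on a subspace of $L^1(\sigma_a)^k$. The measure $\sigma_a$ is $\sigma$-finite, since its marginal is $\E_\eta a\,\nu(d\eta)$. By the Hahn--Banach theorem there are functions $s_j$ on $\Theta^2$ with $|s_j|\le1$ and
\[
2\kappa\int g\,d\lambda_a=\sum_j\iint s_j\,\nabla g\,\nabla\ph_j\,d\sigma_a.
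\]
We may symmetrize each $s_j$. Put $v_j(x,\eta)=\int s_j\,\nabla\ph_j\,Q(d\theta|x)$. Taking $g=I_C$ and using symmetry gives $\kappa\lambda_a(C)=\sum_j\int_C\E_\eta[a(X)v_j(X,\eta)]\,\nu(d\eta)$. Therefore
\begin{equation}\label{eq:flow}
\sum_j\E_\eta[a(X)v_j(X,\eta)]=\kappa\E_\eta a^2(X)\quad\nu\text{-a.e.}
\end{equation}

\textit{Step 3: decomposing the flow.} Fix $j$ and an $x$ at which $\ph$ is integrable. Denote averages under $Q(\cdot|x)$ by a bar. Put
\[
v=v_j(x,\cdot),\qquad\zeta=\ph_j-\overline{\ph_j},\qquad e=\operatorname{sgn}\zeta,\qquad\tau=\overline{|\zeta|}.
\]
Then $|v|\le|\zeta|+\tau$, and $\bar v=0$ by antisymmetry. For bounded functions $z,z'$ on $\Theta$ define the symmetric bilinear expression
\[
S(z,z')=\zeta\,(z\overline{z'}+z'\bar z)-z\,\overline{z'\zeta}-z'\,\overline{z\zeta}.
\]
We claim that $Q(\cdot|x)$-a.e.
\begin{equation}\label{eq:dec}
v=S(z_{j1},z'_{j1})+S(z_{j2},z'_{j2}),\qquad|z_{jl}|+|z'_{jl}|\le7.
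\end{equation}
If $\tau=0$, then $v=0$ a.e.\ and we take all four functions to be zero. Otherwise let
\[
r=\frac v{|\zeta|+\tau},\qquad r'=r-\frac{\overline{r\zeta}}{2\tau}\,e,
\]
so that $|r|\le1$ and $|r'|\le3/2$. Since $\overline{e\zeta}=\tau$ and $\overline{r'\zeta}=\overline{r\zeta}/2$, we have $S(r',e)=\zeta(r'\bar e+e\overline{r'})-\tau r$. Also $v=re\zeta+\tau r$. Thus $v+S(r',e)=t\zeta$, where $t=re+r'\bar e+e\overline{r'}$ and $|t|\le4$. Both $v$ and $S(r',e)$ have mean zero, so $\overline{t\zeta}=0$, and it follows that $t\zeta=S(t-\bar t/2,1)$. This proves \eqref{eq:dec} with the pairs $(t-\bar t/2,1)$ and $(-r',e)$. These functions are jointly measurable in $(x,\eta)$. On the null set of remaining $x$ we set them equal to zero.

\textit{Step 4: the side information.} Let $\Y$ consist of the $8k$ points $y=(j,l,y_1,y_2)$ with $j\le k$, $l\in\{1,2\}$ and $y_1,y_2\in\{-1,1\}$. With $\epsilon'=\epsilon/7$ put
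\[
u(x,y,\cdot)=1+\epsilon'(y_1z_{jl}+y_2z'_{jl}).
\]
This is side information of strength $\epsilon$. By the definition of $S$, $\hat u\,u\,(\ph_j-\hat\ph_{u,j})=\frac12S(u,u)$, and by bilinearity
\[
\sum_{y_1,y_2}y_1y_2\,\tfrac12S(u,u)=4\epsilon'^2S(z_{jl},z'_{jl}).
\]
For $h>0$ let $\beta(x,y)$ be the vector whose $j$th coordinate is $h\,a(x)\,y_1y_2\,\hat u(x,y)$ and whose other coordinates are zero. By \eqref{eq:dec} and $\hat u\le2$, for almost every $(x,\eta)$,
\[
\int u\,\beta\cdot(\ph(\eta)-\hat\ph_u)\,d\gamma=\frac{h\epsilon'^2}{2k}\,a\sum_jv_j,\qquad\int u\norm\beta^2d\gamma\le4h^2a^2.
\]
The risk of $\hat\ph_u$ is a.e.\ finite. By \eqref{eq:flow}, the risk of $\hat\ph_u+\beta$ minus that of $\hat\ph_u$ is a.e.\ at most
\[
(4h^2-h\epsilon'^2\kappa/k)\,\E_\eta a^2(X).
\]
For small $h$ this is nonpositive, and it is negative on a set of positive measure. So (iii) fails. \qed

\section{Proof of Theorem~\ref{thm:ext}}\label{app:ext}

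The form $\Delta(h;R,\nu)$ is the integrated posterior variance of $h$, which is the least integrated risk among estimators of $h(\theta)$. It can therefore only decrease on passing to an extension. If $R$ is locally recurrent, then by Theorem~\ref{thm:dir} so is Eaton's chain for every extension. Proposition~\ref{prop:rec} and Theorem~\ref{thm:main}, with $f=1$, give the admissibility.

Conversely, suppose a $\nu$-proper set $A$ is not locally recurrent. Let $h(\eta)$ be the probability that the chain started at $\eta$ avoids $A$ at all times $n\ge0$, and write $Rh(\eta)=\int h(\theta)R(d\theta|\eta)$. Then $0\le h\le Rh\le1$, and $h=0<Rh$ on a subset of $A$ of positive measure.

Extend the model as follows. Given $X$ and $\theta$, draw $\theta'$ from $Q(\cdot|X)$, and let $Y=(Y_1,Y_2)$ be the pair $\theta,\theta'$ in random order. The marginal measure of $Y$ is $R(dy_1|y_2)\nu(dy_2)$, and the posterior puts mass $1/2$ on each of $Y_1$ and $Y_2$. For $f=1$, the function $a=|h(y_1)-h(y_2)|$ is a weight in the extended model, and
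\[
\E_\eta a^2=R(h^2)-h^2-2h\,(Rh-h)\le R(h^2)-h^2.
\]
If $\nu(C)<\infty$, the symmetry of $R$ gives
\[
\lambda_a(C)\le\int_C\int_{C^c}\{h^2(\theta)-h^2(\eta)\}R(d\theta|\eta)\nu(d\eta)\le2\int_C\int_{C^c}|\nabla h|\,R(d\theta|\eta)\nu(d\eta).
\]
The right side equals $4\omega_a(C\times C^c)$, so $\iota(a)\ge1/4$. By Theorem~\ref{thm:main}, further side information makes the formal Bayes estimator of some bounded real function fail to be $\nu$-admissible. The resulting model is again an extension of $P$. \qed

\section{Location models}\label{app:loc}

By Theorem~\ref{thm:main} it suffices to decide $f_s$-amenability for $s=0,1$. We write $\lesssim$ for inequality up to a constant that does not depend on the points, scales and sets involved, and $\asymp$ when this holds in both directions.

\subsection{Proof of Theorem~\ref{thm:flat}}

Here $M$ is Lebesgue measure, $Q(\cdot|x)$ is the law of $x-Z$, and $\T$ is a finite constant. Let $Z'$ be an independent copy of $Z$. Since $p/2\le1$, the moment hypothesis gives
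\[
m(t):=\E\big[\rho(Z,Z')\min(1,\norm{Z-Z'}/t)\big]\le t^{-p/2}\E\big[\rho(Z,Z')\norm{Z-Z'}^{p/2}\big]\lesssim t^{-p/2}.
\]
Suppose $\iota(a)>0$. Take $t$ so large that $\Pr(\norm Z\le t)\ge1/2$, and put
\[
g_{t,y}(\theta)=\Big(1-\frac{\norm{\theta-y}}{4t}\Big)_+,\qquad A(t)=\sup_y\int_{\norm{x-y}\le t}a^2(x)\,dx.
\]
We have $\hat g_{t,y}(x)\ge1/4$ for $\norm{x-y}\le t$. Hence $A(t)\le4\sup_y\int g_{t,y}\,d\lambda_a$, which is finite because $\lambda_a$ has a bounded density.

For fixed $Z,Z'$, the function $x\mapsto|g_{t,y}(x-Z)-g_{t,y}(x-Z')|$ is at most $\min(1,\norm{Z-Z'}/t)$. It vanishes outside two balls of radius $4t$, which are covered by a bounded number of balls of radius $t$. The Cauchy--Schwarz and Minkowski inequalities give
\[
\int a\,\Gamma g_{t,y}\,dx\lesssim m(t)\,t^{p/2}A(t)^{1/2}\lesssim A(t)^{1/2},\qquad\norm{\Gamma g_{t,y}}_{L^2}\lesssim m(t)\,t^{p/2}\lesssim1.
\]
Taking the supremum over $y$ in \eqref{eq:basic} yields $A(t)\lesssim A(t)^{1/2}$. So $A(t)$ is bounded and $a\in L^2(M)$. This contradicts Proposition~\ref{prop:test}(a), applied to $g_{n,0}$. \qed

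\subsection{Proof of Theorem~\ref{thm:t}}

Put $\jb x=1+\norm x$ and $\pi(\theta)=\jb\theta^{D-p}$, which is comparable to the prior density. Let $F$ be the density of $Z$. If $v$ is $\pi$ or $\jb x^{-D}\log^{-2}(e+\norm x)$, then for each $\epsilon>0$
\begin{equation}\label{eq:conv}
\int\jb{x-\theta}^{-p-\epsilon}v(\theta)\,d\theta\lesssim v(x).
\end{equation}
Indeed, $v(\theta)\lesssim v(x)$ when $\norm\theta\ge\norm x/2$. On the remaining ball $\jb{x-\theta}\gtrsim\jb x$, and the integral of $v$ is $\lesssim\jb x^{p+\epsilon}v(x)$.

Since $F$ is bounded below on the unit ball, \eqref{eq:conv} shows that $M$ has density $\asymp\pi$. The posterior density is therefore $\asymp F(x-\theta)\pi(\theta)/\pi(x)$. As $\alpha>2s$, \eqref{eq:conv} also shows that $\int\jb{x-\theta}^{2s}Q(d\theta|x)$ is bounded. Hence $\T\asymp1$.

\textit{Amenable cases.} We use only that $F\lesssim\jb\cdot^{-p-\alpha}$ and that $F$ is bounded below on the unit ball. So we may decrease $\alpha$ and assume that $\alpha'=\alpha-s$ is finite, positive and different from $1$, and that $D\le2\tau$, where $\tau=\min(\alpha',1)$.

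For $t\ge1$ let $g(\theta)=(1+\norm\theta/t)^{-D-\tau}$. Put $\ell=1$ if $D>0$ and $\ell=\log(et)$ if $D=0$. Then $\int g\pi\lesssim\ell t^D$ and $\hat g\gtrsim g$. From $\rho(\theta,\eta)\lesssim\jb{x-\theta}^s\jb{x-\eta}^s$ and the triangle inequality,
\[
\Gamma g(x)\lesssim\int|g(\theta)-g(x)|\,\jb{x-\theta}^{-p-\alpha'}\frac{\pi(\theta)}{\pi(x)}\,d\theta.
\]
Let $L=t+\norm x$. Where $\norm\theta\ge\norm x/2$ we have $\pi(\theta)\lesssim\pi(x)$ and $|g(\theta)-g(x)|\lesssim g(x)\min(1,\norm{x-\theta}/L)$. This region contributes $\lesssim g(x)L^{-\tau}$. The other region contributes
\[
\lesssim\jb x^{-D-\alpha'}\int_{\norm\theta<\norm x/2}|g(\theta)-g(x)|\,\pi(\theta)\,d\theta.
\]
If $\norm x\le t$, then $|g(\theta)-g(x)|\lesssim\jb x/t$ there, and this is $\lesssim\ell\jb x^{1-\alpha'}/t\lesssim\ell t^{-\tau}$. If $\norm x>t$, then $|g(\theta)-g(x)|\le g(\theta)$, and it is $\lesssim\ell L^{-\alpha'}(t/L)^D$. In all cases $\Gamma g\lesssim\ell L^{-\tau}(t/L)^D$. Thus $(\Gamma g)^2/\hat g\lesssim\ell^2t^{-2\tau}g$, and
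\[
\int(\Gamma g)^2/\hat g\,dM\lesssim\ell^3t^{D-2\tau}\lesssim1.
\]
Proposition~\ref{prop:test}(b) applies as $t\to\infty$.

\textit{Remaining cases.} These are $D>2$; $\alpha<1$ with $D>2\alpha$; and $(D,\alpha)=(2,1)$. We show that the weight $a(x)=\jb x^{-D/2}/\log(e+\norm x)$ has $\iota(a)>0$.

Let $\nu(C)<\infty$. For $k\ge0$ let $G_k$ be the fraction of the cube $U_k=[-2^k,2^k)^p$ occupied by $C$. Then $G_k\lesssim2^{-kD}\nu(C)\to0$. By \eqref{eq:conv}, the density of $\lambda_a$ is $\lesssim\pi a^2\lesssim\sum_k2^{-kp}(k+1)^{-2}I_{U_k}$. Hence
\begin{equation}\label{eq:vol}
\lambda_a(C)\lesssim\sup_kG_k\le\sum_k|G_k-G_{k+1}|.
\end{equation}

Let $W_{jk}$ be the set of pairs in $U_{k+1}^2$ with $\norm{\theta-\eta}_\infty\le2^{j+1}$. In the definition of $\omega_a$, restrict $x$ to the unit ball about $\theta$ and use $\rho\ge1$. This shows that the density of $\omega_a$ is
\[
\gtrsim a(\theta)\pi(\eta)\inf_{\norm z\le1}F(\theta-\eta+z)\gtrsim\sum_{k\ge0}\sum_{j=0}^k\frac{2^{-k(p-D/2)}}{k+1}\,2^{-j(p+\alpha)}I_{W_{jk}}(\theta,\eta).
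\]
When $\alpha=\infty$, only the term $j=0$ is kept, here and below.

Divide $U_{k+1}$ into $n^p$ cubes of side $2^j$, where $n=2^{k+2-j}$, and let $h(v)$ be the fraction of the cube $v$ occupied by $C$. Averaging one coordinate at a time gives the discrete Poincar\'e inequality
\[
\sum_v|h(v)-G_{k+1}|\le n\sum_{v,v'\text{ adjacent}}|h(v)-h(v')|.
\]
The left side is at least $(n/2)^p|G_k-G_{k+1}|$, and $|h(v)-h(v')|\le2^{-2jp}\iint_{v\times v'}|\nabla I_C|$. Therefore
\[
\iint_{W_{jk}}|\nabla I_C|\,d\theta\,d\eta\gtrsim2^{k(p-1)}2^{j(p+1)}|G_k-G_{k+1}|,
\]
and so
\[
\omega_a(C\times C^c)\gtrsim\sum_k\Big\{\frac{2^{k(D/2-1)}}{k+1}\sum_{j=0}^k2^{j(1-\alpha)}\Big\}|G_k-G_{k+1}|.
\]
In each of the three cases the factor in braces is bounded away from zero. With \eqref{eq:vol} this gives $\iota(a)>0$. \qed

\section{Proof of Theorem~\ref{thm:normal}}\label{app:normal}

Strong admissibility for $p\le2$ is Eaton's result, and is also contained in Theorem~\ref{thm:flat}. For $p\ge3$ we may ignore all but three coordinates, so let $p=3$.

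For a function on $\R$ put $Ng(x)=\E g(x+Z)$, where $Z\sim N(0,1)$. Let $k$ be large and write
\[
q=e^{-k^2/2},\qquad c_n(x)=\cos nkx,\qquad s_n(x)=\sin nkx.
\]
The operator $N$ multiplies $c_n$ and $s_n$ by $q^{n^2}$. All $O(\cdot)$ terms refer to $k\to\infty$ and have absolute constants.

\subsection{A periodic identity}

Let $\mathcal W$ be the Banach space of series $g=\sum g_mc_m$ over odd $m\ge1$, with norm $\sum|g_m|$. For $t\in[1/2,2]$ put
\[
A=q^{-1}s_1+tq^{-5}s_3,\qquad K_tg=\frac{N(A\cdot Ng)}{NA}.
\]
Direct calculation gives
\[
NA=s_1\{1+tq^4(1+2c_2)\},\qquad N(A\cdot Nc_1)=\tfrac12(t+q^4)s_2+\tfrac12tq^{12}s_4.
\]
For odd $m\ge3$, $N(A\cdot Nc_m)$ is a combination of $s_{m\pm1}$ and $s_{m\pm3}$ with coefficients $O(q^{m^2-5})$. Also $s_{2n}/s_1=2(c_1+c_3+\dots+c_{2n-1})$. Hence
\[
K_tg=tg_1c_1+H_tg,
\]
where $H_t$ is an operator on $\mathcal W$ of norm $O(q^4)$ that depends continuously on $t$.

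The first coefficient of $g=t(I-H_t)^{-1}c_1$ is $t+O(q^4)$. By the intermediate value theorem it equals $1$ for some $t=1+O(q^4)$. Fix this $t$ and this $g$. Then $K_tg=g$, that is,
\begin{equation}\label{eq:periodic}
g\cdot NA=N(A\psi),\qquad\psi:=Ng=qc_1+\sum_{m\ge3}q^{m^2}g_mc_m,
\end{equation}
and $\sum|g_m|=O(1)$.

\subsection{The function and the competing estimator}

Let $B(x)=ktq^{-5}(c_3(x)-c_5(x))/x$, a smooth odd function. On $\R^3$ define
\[
\ph(\theta)=g(\norm\theta),\qquad\beta(x)=\frac{(A+B)(\norm x)}{\norm x}.
\]
The risk of $\hat\ph+\epsilon\beta$ minus that of $\hat\ph$ is $\epsilon^2\E_\theta\beta^2-2\epsilon\Lambda(\theta)$, where
\[
\Lambda(\theta)=\E_\theta\big[\beta(X)(\ph(\theta)-\hat\ph(X))\big].
\]
For fixed $k$, $|\beta(x)|$ is at most a constant times $1/(1+\norm x)$. So $\E_\theta\beta^2$ is at most a constant times $1/(1+r^2)$, where $r=\norm\theta$. It therefore suffices to prove that for some $k$
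\begin{equation}\label{eq:goal}
\Lambda(\theta)\ge\frac k{20(1+r^2)}\quad\text{for all }\theta,
\end{equation}
and then to take $\epsilon$ small. By continuity we may assume $r>0$.

For odd $h$, polar coordinates in $\R^3$ give $\E_\theta[h(\norm X)/\norm X]=Nh(r)/r$. Since $N(xg)=x\psi+\psi'$, the estimator $\hat\ph$ is the function $\psi+\psi'/x$ evaluated at the norm of the observation. Using \eqref{eq:periodic}, we get
\begin{equation}\label{eq:terms}
r\Lambda(\theta)=g\cdot NB-N\Big(\frac{A\psi'+xB\psi}x\Big)-N\Big(\frac{B\psi'}x\Big),
\end{equation}
with the right side evaluated at $r$.

\subsection{Estimates}

Put $z=r/(1+r^2)$. For $c,c'\ge0$ we have $\min(cr,c'/r)\le(c+c')z$. Let
\[
S_\alpha=\int_\alpha^\infty\sin(\xi r)\,e^{-\xi^2/2}d\xi=S_{|\alpha|}.
\]
The bound $|\sin\xi r|\le|\xi|r$ and an integration by parts give
\[
|S_\alpha|\le e^{-\alpha^2/2}\min(r,2/r)\le3e^{-\alpha^2/2}z.
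\]
Moreover $S_0\ge z$. Indeed, both vanish at $r=0$, and $S_0'+rS_0=1$ while $z'+rz=(1+r^4)/(1+r^2)^2\le1$.

Since $(1-\cos\alpha x)/x=\int_0^\alpha\sin\xi x\,d\xi$, any series $j=\sum j_nc_n$ with $\sum n|j_n|<\infty$ and $j(0)=0$ satisfies $N(j/x)(r)=\sum j_nS_{nk}$. In particular, the first term of \eqref{eq:terms} is $O(kq^4)z$. Next,
\begin{align*}
-A\psi'&=\tfrac k2\{1-c_2+tq^{-4}(c_2-c_4)\}+O(kq^4),\\
xB\psi&=\tfrac k2\,tq^{-4}(c_2-c_6)+O(kq^4),
\end{align*}
where the errors are measured by the sum of the absolute cosine coefficients. The large multiples of $c_2$ cancel in the difference. So the second term of \eqref{eq:terms}, with its sign, is $\frac k2S_0+O(kq^4)z$.

For the third term, write
\[
-\frac{B\psi'}x=k^2tq^{-5}\sum_m\frac{m\,q^{m^2}g_m}2\int_{-mk}^{mk}\int_{3k}^{5k}\sin((\xi+v)x)\,d\xi\,dv.
\]
Under $N$ the inner integral becomes $S_{3k+v}-S_{5k+v}=O(1)z$, so the terms with $m\ge3$ contribute $O(k^3q^4)z$. The term $m=1$ contributes $\frac{kt}2U$, where
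\[
U=\int_{2k}^{6k}w(\xi)\sin(\xi r)\,d\xi,\qquad w(\xi)=kq^{-4}\min(\xi-2k,\,6k-\xi)\,e^{-\xi^2/2}.
\]
We have $w(2k+v)\le kve^{-2kv}\le1/(2e)$. Hence $|U|\le r\int\xi w(\xi)\,d\xi\le r(\frac12+\frac1{4k^2})$. Also $w$ is log-concave and vanishes at both endpoints, so its total variation is at most $1/e$, and integration by parts gives $|U|\le1/(er)$. Thus $|U|\le(\frac12+\frac1e+\frac1{4k^2})z$.

Collecting the three terms, we obtain, uniformly in $r$,
\[
r\Lambda(\theta)\ge\frac k2\Big(\frac12-\frac1e-o(1)\Big)z.
\]
Since $\frac12-\frac1e>\frac1{10}$, \eqref{eq:goal} holds for large $k$. \qed

\end{document}
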